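# Online Resource Allocation with an Arbitrary Adversarial Component: Optimal Guarantees without a Forecast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of $d$ resources, each of capacity $B$, when customers who arrive at uniformly random times are mixed with any number of adversarial customers. The firm cannot tell the two groups apart. We give a posted-price algorithm that earns, in expectation, a $1-O(\sqrt{\log(2d)/B})$ fraction of the optimum offline value of the stochastic group, excluding its single most valuable customer. Both the rate and the exclusion are unavoidable. The rate is already the best possible when there is no adversary. The algorithm knows only $d$ and $B$, whereas earlier guarantees needed either an estimate of the optimum or capacities that grow with the number of customers.

We also consider partially predictable demand, in which each customer joins the stochastic group with probability $p$. There our algorithm attains the optimal asymptotic ratio without knowing $p$. Finally, a reduction to single-sample prophet inequalities shows that, under such demand, the secretary problem on every matroid has competitive ratio $\Omega(p^3)$.

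## 1. Introduction

A firm that sells seats, rooms or advertising impressions faces two kinds of demand at once. Some customers arrive steadily and reveal what the future holds. Others arrive in spikes, or in patterns that mislead a learning algorithm. Hwang, Jaillet and Manshadi (2018) formalized this situation in their *partially predictable* model. An adversary schedules all customers, but each customer independently, with probability $p$, arrives at a random time instead. For one resource and two fares, they showed that the firm can exploit the stochastic component, and they asked about other allocation problems.

Behind their work lies a general question: **how much of the value of the stochastic component is lost because it is mixed with an adversarial one?** Without an adversary, the optimal relative loss with $d$ resources of capacity $B$ is $\Theta(\sqrt{\log(2d)/B})$, and no forecast is needed (Agrawal et al. 2014, Kesselheim et al. 2014). With an adversary, all known guarantees for this problem require something more. Either capacity must grow with the number of customers, or the firm must be given an estimate of the optimum (Bradac et al. 2020, Argue et al. 2022, Ghuge et al. 2025). Both requirements are restrictive, because the adversary controls the number of customers and can inflate the data from which an estimate would be computed.

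Our main result (Theorem 2) shows that neither is needed. It holds in the Byzantine model of Bradac et al. (2020), where the adversary also decides who belongs to the stochastic group $\mathcal S$. One posted-price algorithm satisfies, on every instance,

$$
\mathbb E[ALG]\ \ge\ \Big(1-O\big(\sqrt{\log(2d)/B}\big)\Big)\,OPT(\mathcal S\setminus\{i^*\}),
$$

where $i^*$ is the most valuable stochastic customer. Thus an arbitrary adversarial component costs one customer and a constant factor in the error term.

The proof has two main ideas.

- **Prices that find their own scale.** We release inventory at a constant rate and price it by a barrier function of degree about $\log d$, multiplied by the value earned so far. A multiplier that is too small corrects itself, and the losses during the correction form a geometric series (Section 4).
- **A hedge that does not count customers.** The pricing rule can fail only if adversarial demand is far more valuable than the benchmark. In that case we profit from it by guessing a price from a random time window of random length (Section 5).

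Hwang et al. also studied the single-choice secretary problem. In Section 7 we obtain a constant ratio for every matroid and every fixed $p>0$. That result uses the single-sample prophet inequality of OpenAI (2026) as a black box. The proofs of Theorems 1 and 2 are self-contained.

Section 2 reviews the literature, and Section 3 defines the model. Sections 4 and 5 present the algorithms. Section 6 gives upper bounds and comparisons, Section 7 treats matroids, and Section 8 concludes.

## 2. Literature Review

**Adversarial models.** Constant ratios are possible when values are restricted, as in two-fare revenue management (Ball and Queyranne 2009) and Adwords (Mehta et al. 2007). With unrestricted values, no positive ratio is possible.

**Stochastic models.** Under random order, Kleinberg (2005) obtained the ratio $1-O(1/\sqrt B)$ for one resource. Kesselheim et al. (2014) obtained $1-O(\sqrt{\log(2d)/B})$ for packing problems. Their bound is against the full optimum, and it allows $d$ to be replaced by the number of resources that one option uses. Agrawal and Devanur (2015) and Gupta and Molinaro (2016) developed price-based algorithms.

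**Mixed models.** Mirrokni et al. (2012) and Balseiro et al. (2023) seek one algorithm for inputs that are either stochastic or adversarial. Esfandiari et al. (2015) add adversarial spikes to a known distribution. Hwang et al. (2018) need no distribution, but their algorithms use $p$.

In the Byzantine model with $n$ customers, Bradac et al. (2020) obtained the ratio $1-\gamma$ for one resource of capacity $\mathrm{poly}(\gamma^{-1}\log n)$. Kesselheim and Molinaro (2020) treated one resource when the adversary is confined to bursts. Argue et al. (2022) obtained a constant ratio for many resources. The closest work is that of Ghuge et al. (2025, Theorem 4.1). Given an estimate of $OPT(\mathcal S)$ within a factor $\Gamma$, their exponential prices achieve $1-O(\gamma)$ when $B=\Omega(\gamma^{-2}\log(d\Gamma/\gamma))$.

**Matroids.** Singla (2026) proved the matroid secretary conjecture, and Huang (2026) obtained the optimal constant. Both assume uniformly random order. Single-sample matroid prophet inequalities are due to Abdi et al. (2026) for a fixed order, and to OpenAI (2026) for orders that depend on the values. They require samples with exactly the law of the values. Early arrivals under partially predictable demand do not provide such samples.

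**Borrowed ideas.** Splitting value into surplus and payment is standard for posted prices (e.g., Feldman et al. 2015). Gradual release of inventory appears in the evolving threshold of Hwang et al. and in virtual queues (Neely 2010). Ghuge et al. use steep prices to prevent stockouts. Hedging against very valuable adversarial customers with a random threshold is due to Bradac et al.

## 3. Model and Preliminaries

A firm has $B$ units of each of $d$ resources to allocate over the horizon $[0,1]$. Unequal capacities reduce to this case by rescaling each resource to the smallest capacity.

A customer has a finite menu of options $(v,a)$, with value $v\ge0$ and consumption $a\in[0,1]^d$. Every menu contains the null option $(0,0)$. When a customer arrives, the firm sees her menu and irrevocably chooses one option, subject to the capacities. The total value chosen is $ALG$.

A *plan* for a set $C$ of customers assigns to each $i\in C$ a convex combination $(\bar v_i,\bar a_i)$ of her options, such that $\|\sum_i\bar a_i\|_\infty\le B$. Let $OPT(C)$ be the largest value $\sum_i\bar v_i$ of a plan. This function is monotone and subadditive, and it is at least the integral optimum.

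The adversary fixes a finite set of customers, a *stochastic group* $\mathcal S$ among them, and the arrival time $T_i$ of each customer outside $\mathcal S$. Each $i\in\mathcal S$ then draws $T_i$ independently and uniformly from $[0,1]$. Simultaneous arrivals are revealed one at a time, in a fixed order. The firm knows $d$, $B$ and the current time, and nothing else in advance.

Let $v_{\max}$ be the largest option value in $\mathcal S$, and let $i^*$ be a customer in $\mathcal S$ who has it. As in Bradac et al. (2020) and Argue et al. (2022), the benchmark is

$$U\triangleq OPT(\mathcal S\setminus\{i^*\}).$$

Demand is *partially predictable* if the adversary schedules everyone and each customer then joins $\mathcal S$ independently with probability $p$. This is the continuous-time form of the model of Hwang et al. We do not treat their discrete version, in which a known number of slots also limits the adversary.

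### 3.1. Notational Conventions

Define

$$
m\triangleq\max\{6,\lceil\log_2 d\rceil\},\qquad \epsilon\triangleq\sqrt{m/B},\qquad M\triangleq\epsilon B=m/\epsilon,
$$

$$
\rho\triangleq B-M,\qquad K\triangleq2^m,\qquad h\triangleq1-\epsilon .
$$

Theorems 1 and 2 are trivial when $\epsilon>1/64$, so we assume $\epsilon\le1/64$.

At prices $\lambda$, an option has *charge* $\lambda\cdot a$ and *surplus* $v-\lambda\cdot a$. Our algorithms give each customer an available option of largest surplus. Hence $ALG$ is the sum of all surpluses and charges, and all of these are nonnegative.

Processes are right-continuous, and a customer faces the state just before she is served. In the analysis the instance is fixed, and the filtration is generated by the arrivals.

### 3.2. The Remaining Stochastic Demand

A stochastic customer who has not arrived by time $t$ arrives at rate $1/(1-t)$. Thus, for $i\in\mathcal S$ and every nonnegative predictable process $f$,

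$$
\mathbb E\big[f(T_i)\mathbf 1\{T_i\le h\}\big]=\mathbb E\int_0^h f(t)\,\frac{\mathbf 1\{T_i>t\}}{1-t}\,dt. \tag{1}
$$

Fix a plan for $\mathcal S$ of value $V>0$. For $t\le h$, define

$$
W_t\triangleq\sum_{i\in\mathcal S:\,T_i>t}\frac{\bar v_i}{1-t},\qquad
Y_t\triangleq\sum_{i\in\mathcal S:\,T_i>t}\frac{\bar a_i}{1-t},\qquad
\kappa_t\triangleq\min\Big\{1,\frac{\rho}{\|Y_t\|_\infty}\Big\},\qquad H_t\triangleq\kappa_tW_t .
$$

The process $W$ is a martingale with mean $V$, and $W_t\le V/(1-t)$. The quantity $H_t$ is the value rate of the remaining plan, scaled so that no resource is used faster than $\rho$. The next lemma, in the spirit of Kesselheim et al. (2014), shows that this scaling costs little.

**Lemma 1.** *For $t\le h$, we have $\mathbb E[W_t-H_t]\le5\epsilon V/\sqrt{1-t}$.*

*Proof.* The left side equals $\sum_i\bar v_i\,\mathbb E[1-\kappa_t\mid T_i>t]$, and $1-\kappa_t\le(\|Y_t\|_\infty-\rho)^+/\rho$.

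Given $T_i>t$, coordinate $j$ of $(1-t)Y_t$ is at most $1+N_j$. Here $N_j$ is a sum of independent $[0,1]$ variables whose total mean is at most $\mu\triangleq(1-t)B$. For $0<z\le1$ we have $\mathbb E e^{z(N_j-\mu)}\le e^{\mu z^2}$. Take $z=\sqrt{m/\mu}\le 1$. Since $\ln(d+1)\le m$, Jensen's inequality gives

$$
\mathbb E\max_j(N_j-\mu)^+\le\frac{\ln(d+1)+\mu z^2}{z}\le2\sqrt{m\mu}.
$$

The conditional mean of $(\|Y_t\|_\infty-\rho)^+$ is therefore at most $M+3\sqrt{m\mu}/(1-t)\le4\epsilon B/\sqrt{1-t}$. Dividing by $\rho=(1-\epsilon)B$ proves the lemma. ∎

## 4. A Self-Scaling Pricing Algorithm

### 4.1. The Algorithm

The algorithm keeps at most $M$ units of each resource on a shelf and restocks at rate $\rho$. Prices rise as a shelf empties, according to the decreasing function

$$
\pi(z)\triangleq\frac{(M/z)^m-1}{d\rho},\qquad 0<z\le M.
$$

The input is a *seed* $G_t\ge0$. This is a nondecreasing process that is computed from past arrivals and changes only at arrivals.

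> **Algorithm 1 ($ALG_1$).**
>
> 1. Start with shelf inventory $I_j=M$ for each resource $j$. While $I_j<M$, increase it at rate $\rho$.
> 2. Let $D_t\triangleq\sum_i(1-T_i)\hat v_i$, summed over the customers served so far, where $\hat v_i$ is the value earned from $i$. Let the *scale* $Z_t$ be the largest integer power of $K$ that is at most $G_t+D_t$. If this sum is zero, let $Z_t=0$.
> 3. Resource $j$ is closed if $I_j\le1$. Otherwise its price is $\lambda_j=Z_t\,\pi(I_j-1)$.
> 4. Give an arriving customer an option of largest surplus among those that use no closed resource. Remove its consumption from the shelves.

Shelf inventories stay positive. At most $M+\rho=B$ units of each resource are released, so the algorithm is always feasible.

### 4.2. Competitive Analysis

**Theorem 1.** *Fix a plan for $\mathcal S$ of value $V>0$, a number $\Gamma\ge1$, and a stopping time $\tau\in[0,1]$. Suppose that $G_t\le V$ for all $t$, and that $G_t\ge V/\Gamma$ for $\tau\le t<1$. Then*

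$$
\mathbb E[ALG_1]\ \ge\ \mathbb E\Big[\sum_{i\in\mathcal S:\,T_i>\tau}\bar v_i\Big]-\Big(213\,\epsilon+\frac{11\log_2\Gamma}{B}\Big)V .
$$

**Remark 1.** Suppose the firm has an estimate in $[OPT(\mathcal S)/\Gamma,\ OPT(\mathcal S)]$. Use it as a constant seed and take $\tau=0$. The resulting algorithm is deterministic, and it earns $(1-\gamma)OPT(\mathcal S)$ with capacity $O(\gamma^{-2}\log(2d)+\gamma^{-1}\log\Gamma)$. An estimate that is wrong by a factor $2^{\sqrt B}$ therefore leaves the rate unchanged.

**Proof of Theorem 1.** Write $A\triangleq\mathbb E[ALG_1]$. We bound surpluses and charges by integrals of two rates, $u_t$ and $r_t$. We then show that $u_t+r_t$ is close to $H_t$ at most times.

Let $\sigma_i(t)$ be the largest surplus available to customer $i$ in the state at time $t$, and define

$$u_t\triangleq\sum_{i\in\mathcal S:\,T_i>t}\frac{\sigma_i(t)}{1-t}.$$

By (1), the expected total surplus is at least $\mathbb E\int_0^hu_t\,dt$. If no resource is closed, then $\sigma_i(t)\ge\kappa_t(\bar v_i-\lambda\cdot\bar a_i)$. Summing over $i$ gives, in that case,

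$$
u_t\ge H_t-\rho\|\lambda\|_1. \tag{2}
$$

An *epoch* is a maximal subinterval of $[\tau,h)$ on which $Z_t$ is constant. If $\tau\ge h$, there are no epochs and all integrals from $\tau$ to $h$ are zero. For $t$ in an epoch that starts at $s$ and has scale $Z$, define

$$
X_t\triangleq\frac1d\sum_j\Big(\frac M{I_j(t)}\Big)^m,\qquad y_t\triangleq Z(X_t-1)=\rho Z\sum_j\pi(I_j(t)),
$$

$$
g_t\triangleq Z\Big(\frac{M}{\rho(t-s)}\Big)^m,\qquad r_t\triangleq(y_t-g_t)^+ .
$$

Here $y_t$ is approximately the rate at which inventory is released, valued at current prices. The term $g_t$ accounts for shelves that were emptied before the epoch, at lower prices.

**Lemma 2.** *The total charge is at least $\int_\tau^hr_t\,dt$. Moreover, on an epoch $[s,s')$ with scale $Z$,*

$$
\int_s^{s'}(1-t)\,r_t\,dt\le KZ. \tag{3}
$$

*Proof.* Let $\phi(z)\triangleq\int_z^M\pi$. Selling $a_j\le1$ units raises $\phi(I_j)$ by at most $a_j\pi(I_j-1)$. Between sales, $\phi(I_j)$ falls at rate $\rho\pi(I_j)$. This also holds at a full shelf, because $\pi(M)=0$. So for $t\in[s,s')$, the charges for resource $j$ during $(s,t]$ are at least

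$$
Z\Big[\phi(I_j(t))-\phi(I_j(s))+\rho\int_s^t\pi(I_j)\Big].
$$

The bracket is zero for the path without sales, $\bar I_j(t)\triangleq\min\{M,\,I_j(s)+\rho(t-s)\}$. Subtract that identity and use $I_j\le\bar I_j$. The total charge during $(s,t]$ is then at least

$$
\int_s^t\rho Z\sum_j\big(\pi(I_j)-\pi(\bar I_j)\big).
$$

The integrand is nonnegative. It is also at least $y-g$, because $\bar I_j(t)\ge\min\{M,\rho(t-s)\}$. Hence the charges during $(s,t]$ are at least $\int_s^tr$, which proves the first claim.

This inequality holds for every $t$ in the epoch, and the weight $1-t$ is decreasing. Integration by parts therefore bounds $\int_s^t(1-z)r_z\,dz$ by the same charges weighted by $1-T_i$. That sum is at most $D_t<KZ$. Letting $t\uparrow s'$ gives (3). ∎

Consequently,

$$
A\ge\mathbb E\int_\tau^h(u_t+r_t)\,dt. \tag{4}
$$

In an epoch with start $s$ and scale $Z$, call a time $t$

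- *young* if $t-s\le\ell$, where $\ell\triangleq(M/\rho)(Z/V)^{1/m}$;
- *congested* if $\min_jI_j(t)\le2m$.

A time is *bad* if it is young or congested. All other times in $[\tau,h)$ are *good*.

**Lemma 3.** *We have*

$$
\mathbb E\int_{\rm bad}W_t\,dt\le8\epsilon V+4\epsilon A+\frac{11V\log_2\Gamma}{B}
\qquad\text{and}\qquad
\mathbb E\int_{\rm good}g_t\,dt\le2\epsilon V+\epsilon A.
$$

*Proof.* The length $\ell$ at least doubles from one epoch to the next. Therefore

$$
\sum_{\rm epochs}\ell\le2(M/\rho)(Z_h/V)^{1/m}\le3\epsilon(1+Z_h/V). \tag{5}
$$

At a congested time, $X_t\ge(M/2m)^m/d\ge(4\epsilon)^{-m}$. If also $t-s\ge8m/\rho$, then $g_t\le Z(8\epsilon)^{-m}$, and so $r_t\ge Z(4\epsilon)^{-m}/2$. By (3) and $1-t\ge\epsilon$, such times in one epoch have measure at most $2(8\epsilon)^m/\epsilon$. This is at most $2\epsilon^2$, since $8\epsilon\le\sqrt\epsilon$ and $m\ge6$. As $8m/\rho\le9\epsilon^2$, each epoch is congested for time at most $11\epsilon^2$.

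The scales of the epochs are distinct powers of $K$ in $(V/(\Gamma K),Z_h]$. So there are at most $2+(\log_2\Gamma)/m+Z_h/V$ epochs. Together with (5), this shows that on every sample path the bad times have measure

$$
|{\rm bad}|\le4\epsilon(1+Z_h/V)+11(\log_2\Gamma)/B. \tag{6}
$$

Whether $t$ is bad is known at time $t$, and $W$ is a martingale. Thus $\mathbb E\int_{\rm bad}W_t\,dt=\mathbb E[W_h\,|{\rm bad}|]$. By optional stopping,

$$
\mathbb E[W_hD_h]=\mathbb E\sum_{i:\,T_i\le h}W_{T_i}(1-T_i)\hat v_i\le VA .
$$

This step is the reason for the discount in $D_t$. Since $Z_h\le V+D_h$, we obtain $\mathbb E[W_hZ_h]\le V^2+VA$. The first claim now follows from (6).

For the second claim, the integral of $g_t$ over $t-s>\ell$ is $V\ell/(m-1)$. By (5), the sum over epochs is at most $\epsilon(V+Z_h)$. Finally, $\mathbb E Z_h\le V+A$. ∎

**Lemma 4.** *At a good time $t$ with scale $Z$,*

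$$
u_t+r_t\ge H_t-2g_t-4\epsilon\Big[Z+2H_t+\frac{H_t}{(1-t)^{3/4}}+\Big(\frac VZ\Big)^{4/m}(1-t)\,r_t\Big].
$$

*Proof.* We drop the subscript $t$. If $y\ge H$, then $r\ge H-g$ and the claim holds. So assume $y<H$, which gives $1\le X\le1+H/Z$.

Let $\eta\triangleq2m/\min_jI_j<1$. Since $M/\min_jI_j\le(dX)^{1/m}\le2X^{1/m}$, we have $\eta\le4\epsilon X^{1/m}$. All resources are open, and $(1-1/I_j)^{-m}\le(1-m/I_j)^{-1}\le1+\eta$. Hence $\rho\|\lambda\|_1\le y+\eta(y+Z)$. Combining this with (2) and $y\le\min\{r,H\}+g$ gives

$$
u+r\ge H-2g-\eta Z-\eta\min\{r,H\}.
$$

Now $\eta Z\le4\epsilon XZ\le4\epsilon(Z+H)$, and $\eta\le4\epsilon\,(1+(H/Z)^{1/m})$. It remains to bound $(H/Z)^{1/m}\min\{r,H\}$.

Put $\alpha\triangleq(V/Z)^{1/m}$. Because $H\le V/(1-t)$, we have $(H/Z)^{1/m}\le\alpha(1-t)^{-1/4}$.

- If $\alpha\le(1-t)^{-1/2}$, the term is at most $(1-t)^{-3/4}H$.
- Otherwise $\alpha^2>1/(1-t)\ge1$, and the term is at most $\alpha(1-t)^{-5/4}(1-t)r\le\alpha^4(1-t)r$. ∎

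We now integrate the bracket in Lemma 4. Its first three terms contribute at most $(V+A)+2V+4V$ in expectation.

For the last term, epochs with $Z\ge V/K$ have $(V/Z)^{4/m}\le16$. By Lemma 2, they contribute at most $16\,ALG_1$. By (3), any other epoch contributes at most $KV(Z/V)^{1-4/m}$. These bounds are below $16V$, and they shrink by a factor of at least $K/16\ge4$ from each epoch to the preceding one. They therefore sum to at most $22V$.

The expected integral of the bracket is thus at most $29V+17A$. By (4) and Lemmas 3 and 4,

$$
A\ge\mathbb E\int_\tau^hH_t\,dt-128\,\epsilon V-74\,\epsilon A-\frac{11V\log_2\Gamma}B .
$$

Lemma 1 and (1) give

$$
\mathbb E\int_\tau^hH_t\,dt\ \ge\ \mathbb E\sum_{\tau<T_i\le h}\bar v_i-10\epsilon V\ \ge\ \mathbb E\sum_{T_i>\tau}\bar v_i-11\epsilon V .
$$

If $A\ge V$, the theorem is immediate. Otherwise $74\epsilon A\le74\epsilon V$, and the last two displays prove it. ∎

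## 5. The Forecast-Free Algorithm

Theorem 1 tolerates a seed that is far too small. We can therefore use a tiny fraction of the optimum of the observed demand. Such a seed is too large only if very valuable demand arrives, and a second algorithm profits from that event.

### 5.1. The Algorithm

Let $L_0$ be the smallest power of two with $L_0\ge8$ and

$$
2^{L_0}\ge320\,d\,L_0^3/\epsilon^2, \tag{7}
$$

and let $Q\triangleq2^{L_0}$. Every $L\ge M$ satisfies (7), because then $L\ge384$, $d\le2^{L/64}$ and $1/\epsilon\le L$. Hence $L_0\le2M$.

> **Algorithm 2 ($ALG_2$).**
>
> 1. Draw $L\in\{2,4,8,\dots\}$, where the value $L$ has probability $1/L$.
> 2. Split $(0,\epsilon]$ into $L$ equal windows, each open on the left and closed on the right. Draw one window $J$ uniformly. Draw an integer $z\in[-2L,2L]$ uniformly.
> 3. Reject everyone until $J$ ends. Set $\theta\triangleq2^z\,OPT(\text{arrivals in }J)$.
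> 4. Post the price $\theta/(2dB)$ on every resource. Stop selling once some resource has less than one unit left.

> **Algorithm 3 ($ALG$).** With probability $\epsilon$, run Algorithm 2. Otherwise run Algorithm 1 with the seed
> $$G_t\triangleq\frac{OPT(\text{arrivals in }(\epsilon,t])}{4Q}.$$

### 5.2. Competitive Analysis

**Theorem 2.** *On every instance, Algorithm 3 satisfies*

$$
\mathbb E[ALG]\ \ge\ \Bigg(1-500\sqrt{\frac{\max\{6,\lceil\log_2d\rceil\}}{B}}\Bigg)\,OPT(\mathcal S\setminus\{i^*\}).
$$

**Remark 2.** The theorem assumes nothing about the number of customers, the range of their values, or the share that is adversarial. The constant is not optimized.

**Remark 3.** The prices and availability that a customer faces depend only on earlier customers. If customers pay their charges and cannot choose their arrival times, reporting true values is a dominant strategy.

We first analyze Algorithm 2. The more valuable the future demand is, the finer a grid of windows the algorithm can afford to search.

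**Lemma 5.** *Suppose $OPT(\mathcal S)>0$, and the adversarial customers who arrive after time $\epsilon$ have optimum at least $Q\cdot OPT(\mathcal S)$. Then $\mathbb E[ALG_2]\ge(2/\epsilon)\,OPT(\mathcal S)$.*

*Proof.* Algorithm 2 is invariant under scaling of values, so let $OPT(\mathcal S)=1$. Let $F(t)$ be the optimum of the adversarial customers who arrive strictly after $t$. For $t\in[0,\epsilon]$, let $L(t)$ be the power of two with

$$2^{L(t)}\le F(t)<2^{2L(t)}.$$

The function $L(t)$ is deterministic, nonincreasing and at least $L_0$.

Call a window of the $L$-grid *stable* if $L(t)=L$ at both of its endpoints. All stable windows are pairwise disjoint. Those of the $L$-grid cover the interval $\{t:L(t)=L\}$ except for length at most $2\epsilon/L$. Summing over powers of two $L\ge8$ shows that the stable windows have total length at least $\epsilon/2$.

Fix an optimal plan for $\mathcal S$. The total plan value that arrives in stable windows lies in $[0,1]$ and has mean at least $\epsilon/2$. It therefore exceeds $\epsilon/4$ with probability at least $\epsilon/4$. Fix arrival times for which this happens. By (7), summing over powers of two,

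$$\sum_{L\ge L_0}L\,2^{-L}\le2L_02^{-L_0}\le\epsilon/4.$$

So for some $L\ge L_0$, some stable window $J=(s,s']$ of the $L$-grid receives plan value at least $2^{-L}$. Subadditivity then gives

$$
2^{-L}\le OPT(\text{arrivals in }J)\le F(s)+1\le2^{2L+1}.
$$

Hence some integer $z\in[-2L,2L]$ makes $2^{L-1}\le\theta\le2^L\le F(s')$. The algorithm draws this triple $(L,J,z)$ with probability at least $1/(5L^3)$.

Suppose it does. If it stops selling, it has sold at least $B/2$ units of some resource, so the charges are at least $\theta/(4d)$. Otherwise every customer after $s'$ receives an option of largest surplus from her whole menu. The total surplus is then at least $F(s')-dB\cdot\theta/(2dB)\ge\theta/2$. In both cases $ALG_2\ge2^L/(8d)$.

Since $2^L/L^3$ is increasing for $L\ge8$, inequality (7) yields

$$
\mathbb E[ALG_2]\ge\frac\epsilon4\cdot\frac{2^{L_0}}{40\,d\,L_0^3}\ge\frac2\epsilon. \qquad ∎
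$$

**Proof of Theorem 2.** Assume $U>0$. Let $C$ consist of $i^*$ and the adversarial customers who arrive after time $\epsilon$. This set does not depend on the random arrival times.

**Case (i): $OPT(C)\ge QU$.**

With probability $1-\epsilon$, customer $i^*$ arrives after time $\epsilon$. Condition on any such arrival time and regard her as adversarial. The remaining stochastic group has optimum $U$, so Lemma 5 applies. Therefore

$$\mathbb E[ALG]\ge\epsilon(1-\epsilon)(2/\epsilon)U\ge U.$$

**Case (ii): $OPT(C)<QU$.**

Take an optimal plan for $\mathcal S\setminus\{i^*\}$ and scale it by $1-1/B$. Let $w\le v_{\max}$ be its largest individual value $\bar v_i$. Give $i^*$ the fraction $w/v_{\max}$ of her best option. This is a plan for $\mathcal S$ in which every $\bar v_i\le w$. Its value $V$ satisfies

$$V-w=(1-1/B)U\qquad\text{and}\qquad U/2\le V\le2U.$$

By subadditivity, $G_t\le(Q+1)U/(4Q)\le V$ at all times.

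Let $\tau$ be the first time $t$ at which $\sum_{\epsilon<T_i\le t}\bar v_i\ge\epsilon V$, and let $\tau=1$ if there is no such time. For $\tau\le t<1$ we have $G_t\ge V/\Gamma$ with $\Gamma=4Q/\epsilon$. Moreover,

$$\log_2\Gamma\le2M+2+\log_2(1/\epsilon)\le3\epsilon B.$$

The plan value that arrives by time $\epsilon$ has mean $\epsilon V$. The plan value that arrives in $(\epsilon,\tau]$ is almost surely at most $\epsilon V+w$. Theorem 1 now gives

$$
\mathbb E[ALG_1]\ge V-w-(2+213+33)\,\epsilon V\ge(1-497\epsilon)U .
$$

Algorithm 1 is run with probability $1-\epsilon$, which completes the proof. ∎

## 6. Discussion of the Model

### 6.1. Upper Bounds

Agrawal et al. (2014) show that no algorithm has ratio better than $1-\Omega(\sqrt{\log d/B})$ under random order, even when the number of customers is known. Their instances have bounded values and optimum $\Omega(B)$. Removing one customer therefore changes the optimum by a fraction of only $O(1/B)$. A random-order algorithm can also generate uniform arrival times for itself. So the rate in Theorem 2 is optimal up to its constant, even without adversarial customers.

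The benchmark cannot be replaced by $OPT(\mathcal S)$. Bradac et al. (2020) show that competing with it is impossible without further assumptions.

We next apply Theorem 2 to partially predictable demand. Here $OPT$ is the optimum over all customers, and $v^*$ is the largest value of any option.

**Proposition 1.** *Under partially predictable demand:*

*(a) For every $p$, Algorithm 3 earns at least $(1-500\epsilon)\,p\,OPT-v^*$ in expectation.*

*(b) For every $p$ and every integer $B$, no algorithm has competitive ratio above $p$. This holds even if the algorithm knows $p$, there is one resource, and $v^*\le OPT/B$.*

*Proof.* (a) Restricting an optimal plan to $\mathcal S$ shows that $\mathbb E[OPT(\mathcal S)]\ge p\,OPT$. Also $U\ge OPT(\mathcal S)-v^*$. Apply Theorem 2 conditionally on $\mathcal S$.

(b) Fix $N\ge 2$. For $k\le N$, instance $k$ has $B$ unit-demand customers of value $N^j$ for each $j=1,\dots,k$. All are scheduled at time $0$, in increasing order of value.

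Let $x_j$ be the expected number of customers of value $N^j$ accepted at time $0$. It is the same in all instances $k\ge j$, so $\sum_jx_j\le B$. Choose $k$ with $x_k\le B/N$. In instance $k$ the algorithm earns at most $N^k(x_k+pB)+BN^{k-1}$, while $OPT=BN^k$. The ratio is at most $p+2/N$, and $N$ is arbitrary. ∎

Thus, when $\log(2d)/B$ and $v^*/OPT$ vanish, the optimal ratio for unrestricted values is exactly $p$. One algorithm attains it for all $p$ simultaneously. The larger ratios of Hwang et al. rely on having two known fares.

### 6.2. Comparison with Existing Algorithms

The table lists guarantees in the Byzantine model. Constant factors in the capacities are omitted.

| Algorithm | Resources | Ratio | Benchmark | Capacity | Estimate of the optimum |
|---|---|---|---|---|---|
| Bradac et al. (2020) | $1$ | $1-\gamma$ | $U$ | $\mathrm{poly}(\gamma^{-1}\log n)$ | none |
| Argue et al. (2022) | $d$ | $\Omega(1)$ | $U$ | $\mathrm{polylog}(n,d)$ | none |
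| Ghuge et al. (2025) | $d$ | $1-\gamma$ | $OPT(\mathcal S)$ | $\gamma^{-2}\log(d\Gamma/\gamma)$ | factor $\Gamma$ |
| Theorem 1 | $d$ | $1-\gamma$ | $OPT(\mathcal S)$ | $\gamma^{-2}\log(2d)+\gamma^{-1}\log\Gamma$ | factor $\Gamma$ |
| **Theorem 2** | $d$ | $1-\gamma$ | $U$ | $\gamma^{-2}\log(2d)$ | none |

## 7. The Matroid Secretary Problem under Partially Predictable Demand

The customers are now the elements of a known finite matroid. Element $e$ reveals a weight $w_e\ge0$ on arrival, and the accepted set must be independent. Let $OPT$ be the largest weight of an independent set.

We assume only that the arrival times are independent, and that the unknown law of each is at least $p$ times Lebesgue measure on $[0,1]$. This includes partially predictable demand. In this section $p$ is known.

A *single-sample rule with ratio $c$* is an algorithm for the following problem. The nonnegative variables $(s_e,x_e)_e$ are mutually independent and integrable, and $s_e$ has the same unknown law as $x_e$. The rule sees $s$ in advance. It then sees the $x_e$ online, in an order that may depend on $(s,x)$. It must accept an independent set of expected value at least $c\,\mathbb E[\max_Ix(I)]$, where $I$ ranges over independent sets. OpenAI (2026, main theorem) proves that every finite matroid has such a rule with $c=2^{-310}$.

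The difficulty is that early arrivals form a biased sample. An element appears by time $1/2$ with an unknown probability, which can be anywhere from $p/2$ to $1-p/2$. We therefore give the rule an input that consists almost entirely of replayed early arrivals. These have the same bias as its samples, and a few real arrivals can be hidden among them.

Let $\mathrm{Gr}(C)$ be the greedy maximum-weight independent subset of $C$, with ties broken in a fixed order. Recall that if $e\in\mathrm{Gr}(C)$ and $e\in C'\subseteq C$, then $e\in\mathrm{Gr}(C')$. Put $\delta\triangleq c/12$.

> **Algorithm 4.**
>
> 1. Reject all arrivals up to time $1/2$. Independently give each of them at most one label: *reference* with probability $1/2$, *sample* with probability $\delta$, or *decoy* with probability $\delta(1-3\delta)$.
> 2. Let $R$ be the set of reference elements. Call $e\notin R$ *promising* if $e\in\mathrm{Gr}(R\cup\{e\})$. Start the rule with $s_e=w_e$ for promising samples, and $s_e=0$ otherwise.
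> 3. Give each decoy a new independent uniform time in $(1/2,1]$. Independently label each arrival after time $1/2$ *live* with probability $\delta^2p/2$.
> 4. Feed the promising decoys and promising live elements to the rule in time order, with their weights. Accept the live elements that the rule accepts.

Filtering by a greedy reference set is standard in the matroid secretary literature, and it is also used by OpenAI (2026). Azar et al. (2014) gave a reduction in the opposite direction, which builds single-sample rules from order-oblivious secretary algorithms.

**Theorem 3.** *If a matroid has a single-sample rule with ratio $c\le1$, then Algorithm 4 has competitive ratio at least $(cp)^3/5760$. In particular, every matroid admits the ratio $2^{-943}p^3$.*

*Proof.* The accepted set is a subset of the rule's output, so it is independent. Let $q_e\ge p/2$ be the probability that $e$ arrives by time $1/2$. Each element lies in $R$ with probability $q_e/2\ge p/4$, so

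$$\Phi\triangleq\mathbb E[w(\mathrm{Gr}(R))]\ge p\,OPT/4.$$

*Step 1: completing the input.* Condition on $R$. The labels of the other elements remain independent. An element $e\notin R$ is a sample with probability $\alpha_e$, and it is a decoy or live with probability $\beta_e$, where

$$
\alpha_e=\frac{\delta q_e}{1-q_e/2}\le2\delta,\qquad
\beta_e=\frac{\delta(1-3\delta)q_e+\delta^2p(1-q_e)/2}{1-q_e/2}.
$$

Since $p/2\le q_e$, we have

$$(1-3\delta)\alpha_e\le\beta_e\le(1-2\delta)\alpha_e\le\alpha_e(1-\alpha_e).$$

For the analysis, declare some elements outside $R$ *active*, using independent coins:

- decoys and live elements are always active;
- a sample is active with probability $\alpha_e$;
- an unlabeled element is active with probability $(\alpha_e(1-\alpha_e)-\beta_e)/(1-\alpha_e-\beta_e)$.

Then "$e$ is a sample" and "$e$ is active" are independent events, each of probability $\alpha_e$. Set $x_e=w_e$ for promising active elements, and $x_e=0$ otherwise. Given $R$, the pair $(s,x)$ is a valid single-sample instance.

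Our run is a prefix of a run on this instance, in which all unfed elements come last. The order is independent of the rule's coins given $(s,x)$, so it is a mixture of permitted orders. An element is active but neither a decoy nor live with probability $\alpha_e-\beta_e\le3\delta\alpha_e$. Hence the expected weight of the fed elements that the rule accepts is at least

$$
c\,\mathbb E\big[\max_Ix(I)\big]-3\delta\,\mathbb E\sum_{e\text{ promising}}\alpha_ew_e. \tag{8}
$$

*Step 2: evaluating (8).* The event $e\in\mathrm{Gr}(R\cup\{e\})$ is independent of whether $e\in R$. Thus

$$
\mathbb E\sum_{e\text{ promising}}\alpha_ew_e=\sum_e\delta q_ew_e\,\mathbb P\big(e\in\mathrm{Gr}(R\cup\{e\})\big)=2\delta\Phi .
$$

Let $C$ be the union of $R$ and the active set. Unconditionally, $e$ is active with probability $\delta q_e$ and lies in $R$ with probability $q_e/2$. Given $C$, each of its elements is therefore active with probability $2\delta/(1+2\delta)\ge\delta$.

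The active elements of $\mathrm{Gr}(C)$ are promising and form an independent set. So $\mathbb E[\max_Ix(I)]\ge\delta\,\mathbb E[w(\mathrm{Gr}(C))]\ge\delta\Phi$. Expression (8) is then at least $c\delta\Phi-6\delta^2\Phi=c\delta\Phi/2$.

*Step 3: the live share.* Condition on $R$, the samples, the fed elements, their feeding times, and the rule's coins. This determines which fed elements the rule accepts.

For each element, the measure describing "live and presented at time $t$" is at least $\delta^2p^2/2$ times Lebesgue measure on $(1/2,1]$. The corresponding measure for being a decoy is at most $2\delta$ times Lebesgue measure. By independence across elements, each fed element is live with conditional probability at least $\delta p^2/(4+\delta p^2)\ge\delta p^2/5$.

The expected weight accepted by Algorithm 4 is therefore at least

$$
\frac{\delta p^2}5\cdot\frac{c\delta}2\cdot\frac p4\,OPT=\frac{(cp)^3}{5760}\,OPT. \qquad ∎
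$$

## 8. Conclusion

With large capacities, a firm can recover the value of the stochastic component of its demand, apart from one customer, at the optimal random-order rate. This holds whatever adversarial demand is mixed in, and it needs no forecast. Under matroid constraints, any fixed level of predictability gives a constant competitive ratio.

Three questions remain open. First, Theorem 2 holds in expectation, and in Case (i) that expectation comes from rare large gains; we have not proved a high-probability version. Second, we do not know how far the dependence on $d$ can be reduced when each option uses few resources. Third, the constant in Theorem 3 is tiny, and its order $p^3$ is below the order $p^2$ that Hwang et al. obtain for a single choice.
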